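\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\Haus{\mathcal H}
\def\M{\mathbf M}
\def\h{\mathsf h}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\title{A bound for the least spanning area by the Banchoff--Pohl area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least area of a surface spanning a closed curve in $\R^3$ is at most a universal constant times the integral of its squared linking number with straight lines. The result holds for all integral cycles of codimension two in $\R^n$, with no logarithmic loss and no dependence on length or regularity. In the plane, it bounds the optimal matching cost of two point sets by their energy distance. The proof passes to an almost minimiser of a penalised energy, whose multiplicities are then made nearly integral by Diophantine approximation.
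\end{abstract}

\maketitle

\section{Introduction}
A simple closed plane curve encloses an area. For a closed curve $T$ in space there are two classical substitutes for this quantity. Both reduce to it for simple plane curves, and both are at most $L^2/4\pi$, where $L$ is the length.

The first is the \emph{least area} $\Fill(T)$ of an oriented surface with boundary $T$. It is the subject of Plateau's problem, and its natural setting is the theory of integral currents \cite{FF,Alm}. Its value is the outcome of a minimisation over surfaces.

The second is the \emph{Banchoff--Pohl area} \cite{Pohl,BP},
\[
\A(T)=\frac1\pi\int\lk(T,\ell)^2\dd\ell=-\frac1{2\pi}\oint_T\oint_T\log|x-y|\dd x\cdot\mathrm dy,
\]
where $\lk(T,\ell)$ is the linking number of $T$ with the line $\ell$. This is an explicit quadratic expression in $T$. Its analogues with Riesz kernels are the fractional masses of \cite{CHKOP}. Its analogue for signed point sets in the plane is known both as the mean square half--plane discrepancy \cite{Alex} and as the energy distance.

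Traversing a curve many times shows that $\A$ is not bounded by a multiple of $\Fill$. Here we settle the opposite question, which as far as we know has remained unanswered: must a curve which links lines only a little bound a surface of small area? We show that $\Fill\le C\A$, for curves in $\R^3$ and for all cycles of codimension two.

The closest earlier results known to us are of two kinds. Alexander \cite{Alex} bounded $\A$ from below for point sets in terms of their minimal separation; see also \cite{CMS}. Bourgain, Brezis and Mironescu \cite{BBM} bounded the minimal connection of the singularities of a circle--valued map by the $H^{1/2}$ energy of the map, and energies of this type underlie the fractional mass of \cite{CFP}. These require a nonlinear object attached to $T$, whereas $\A$ is the square of a Sobolev norm of $T$ itself.

\subsection{A multiscale argument without a logarithm}
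One might try to fill $T$ one dyadic scale at a time, charging the area used to the part of $\A$ at that scale. The obstacle is screening: a cloud of small loops can cancel the contribution of a large loop. The same small loops might then be charged once for each larger scale. We avoid this loss as follows.
\begin{enumerate}
\item We admit surfaces with real multiplicities, penalise their distance from the integers, and replace $T$ by an almost minimiser, at a cost in area of at most $C\A(T)$.
\item Comparison with a random grid shows that, modulo integers, the multiplicity of the almost minimiser is locally close to one of $2n$ numbers.
\item Dirichlet's theorem provides a multiple which is locally almost integral, and a covering argument shows that little area is then needed to fill it.
\item This improvement closes an induction over scales.
\end{enumerate}
The idea of removing a logarithm from a filling estimate by passing to quasiminimisers is due to Young \cite{Young}. Unlike his argument, ours makes no use of uniform rectifiability.

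\subsection{Outline}
The main results are stated in \S\ref{sec:main}: Theorem~\ref{th:main} is the comparison of the two areas, and Theorem~\ref{th:reg} is the estimate for almost minimisers behind it. In \S\ref{sec:F} we prove general bounds for the distance of a field from a gradient, \S\ref{sec:min} exploits almost minimality, and \S\ref{sec:end} completes the proofs. Appendix~\ref{app} collects three standard facts.

\subsection{Notation}
\begin{itemize}
\item Throughout, $n\ge2$ and $d=n-1$. The letter $C$ denotes constants depending only on $n$.
\item $B_r(x)$ is an open ball, $kB$ is the ball concentric with $B$ and $k$ times as large, and $Q_r=(-r,r)^n$. The volume of the unit ball of $\R^d$ is $\omega_d$.
\item For $t\in\R$, $\|t\|$ is the distance from $t$ to $\Z$. For $a\in\R^n$, $|a|_1=\sum_i|a_i|$.
\item $|D|$ is the total variation of a measure $D$, and $\M(D)=|D|(\R^n)$.
\item $(\curl D)_{ij}=\partial_jD_i-\partial_iD_j$, and $(\dv g)_i=\sum_j\partial_jg_{ij}$ for a matrix field $g$.
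\item $\varphi_\tau$ is a standard nonnegative mollifier supported in $B_\tau(0)$, and $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\dd x$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Surfaces and cycles as measures}
Let $\mathscr M$ be the space of finite $\R^n$--valued measures of the form
\begin{equation}\label{eq:D}
D=\theta\nu\,\Haus^d\llcorner\Sigma+f\dd x,
\end{equation}
where $\Sigma$ is countably $d$--rectifiable with unit normal $\nu$, the multiplicity $\theta$ is real, and $f\in L^1$. It is a Banach space with norm $\M$. The measures with $f=0$ and integer $\theta$ form a closed subgroup $\mathscr I$. These are the integer rectifiable $d$--currents of finite mass, and the boundary operator corresponds to $\curl$.

By a \emph{cycle} we mean a finite measure $T=\curl U$, where $U\in\mathscr I$ has compact support. For $n\ge3$ these are all compactly supported integral $(n-2)$--cycles. For $n=2$ they are the finite integer combinations of points with total multiplicity zero. We set
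\[
\Fill(T):=\inf\{\M(U'):U'\in\mathscr I,\ \curl U'=T\}.
\]
For almost every line $\ell=y+\R e$, the linking number $\lk(T,\ell)$ is the sum of $\theta\sgn(\nu\cdot e)$ over the points where $\ell$ meets $U$. The Banchoff--Pohl area is
\begin{equation}\label{eq:A}
\A(T):=\frac1{2\omega_d}\int_{\mathbb S^{d}}\int_{e^\perp}\lk(T,y+\R e)^2\dd y\dd e
=\frac1{2(2\pi)^d}\int_{\R^n}\frac{|\xi\wedge\hat U(\xi)|^2}{|\xi|^3}\dd\xi .
\end{equation}
The second equality is proved in \S\ref{app:fourier}. It shows that $\A(T)$ is a multiple of $\|T\|^2_{\dot H^{-3/2}}$.

\subsection{Comparison of the two areas}

\begin{theorem}\label{th:main}
For each $n\ge2$ there is a constant $C_n$ such that every cycle $T$ in $\R^n$ satisfies
\[
\Fill(T)\le C_n\,\A(T).
\]
\end{theorem}

Integrality is essential, since the right--hand side is quadratic in $T$. The constant cannot in general be taken to be $1$: alternating signs at the corners of the unit square give $\Fill=2$ and $\A=4-2\sqrt2$. In the plane the theorem takes an elementary form.

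\begin{corollary}\label{cor:match}
There is an absolute constant $C$ such that, for all $N$ and all $x_1,\dots,x_N,y_1,\dots,y_N\in\R^2$,
\[
\min_{\pi\in S_N}\sum_i|x_i-y_{\pi(i)}|\le C\sum_{i,j}\big(2|x_i-y_j|-|x_i-x_j|-|y_i-y_j|\big).
\]
\end{corollary}

Thus the Wasserstein distance $W_1$ between two $N$--point empirical measures is at most $CN$ times their energy distance; for bounds in the other direction, see \cite{BALO,CFFM}. If the $2N$ points are $\delta$--separated, the left--hand side is at least $N\delta$, which recovers the bound of \cite{Alex} for unit weights. We also obtain a closure theorem in which no bound on the mass is assumed.

\begin{corollary}\label{cor:closure}
If cycles $T_j$ converge to $T$ in $\dot H^{-3/2}$, then $T=\curl U$ for some $U\in\mathscr I$, and $\Fill(T-T_j)\to0$.
\end{corollary}

\subsection{A penalised energy}
Fix parameters $K\ge1$, $\kappa\in(0,1)$ and $\tau>0$, and let $H(t):=\min\{1,K\|t\|\}$. To a measure \eqref{eq:D} we attach the positive measures
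\[
\|D\|:=\|\theta\|\,\Haus^d\llcorner\Sigma+|f|\dd x,\qquad
\h_D:=H(\theta)|\nu|_1\,\Haus^d\llcorner\Sigma+K|f|_1\dd x .
\]
Neither changes when an element of $\mathscr I$ is added to $D$. As $H$ is subadditive,
\begin{equation}\label{eq:h}
\h_{D+D'}\le\h_D+\h_{D'},\qquad \|D\|\le\h_D\le\sqrt n\,K|D| .
\end{equation}

Let $X=\dot H^1(\R^n\times(0,\infty);\R^{n\times n})$. For $G\in X$ with trace $g$, define a smooth field and a measure on $\R^n$ by
\[
\beta_G:=\dv(g*\varphi_\tau),\qquad\mu_G(A):=\int_{A\times(0,\infty)}|\nabla G|^2 .
\]
A pair $(D,G)\in\mathscr M\times X$ is \emph{admissible} if $\curl D=\curl\beta_G$, and its energy is
\[
\mathcal E(D,G):=\h_D(\R^n)+\kappa^{-1}\mu_G(\R^n).
\]
It is \emph{almost minimal} if
\begin{equation}\label{eq:min}
\mathcal E(D,G)\le\mathcal E(D',G')+\kappa\,\M(D'-D)\quad\text{for all admissible }(D',G').
\end{equation}
When $G$ is understood, we write $\beta=\beta_G$, $\mu=\mu_G$ and $\bar\mu=\mu*\varphi_\tau$. For bounded open $\Omega$ we put
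\[
\F(\Omega):=\inf_{\psi\in C^\infty(\Omega)}\int_\Omega|\beta+\nabla\psi|\dd x ,
\]
which is the mass needed to fill $\curl\beta$ within $\Omega$ using real multiplicities.

\begin{theorem}\label{th:reg}
There are $K$ and $\kappa$, depending only on $n$, such that for every $\tau>0$, every almost minimal pair satisfies $\F(B_r(x))\le r^d$ for all $x\in\R^n$ and $r>0$.
\end{theorem}

The mollification serves only to start the induction over scales, and is removed at the end.

\subsection{Conclusion}
Theorem~\ref{th:main} shows that an explicit double integral controls the solution of Plateau's problem in codimension two. Two matters are left open. The constant produced by the proof is large, and we do not know its optimal value. We also do not treat higher codimension, where the scalar potential used throughout is unavailable.

\section{The distance from a gradient}\label{sec:F}
In this section $(D,G)$ is any admissible pair. We write $D[x,v]$ and $\beta[x,v]$ for the integrals of $D$ and $\beta$ along the segment from $x$ to $x+v$; see \S\ref{app:seg}.

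\subsection{Integrals along segments}

\begin{lemma}\label{lem:xray}
For every ball $B$ of radius $r$,
\[
\fint_B\fint_B\big|\beta[x,y-x]\big|^2\dd x\dd y\le Cr^{-d}\bar\mu(2B).
\]
\end{lemma}

\begin{proof}
By scaling take $r=1$. By Jensen's inequality, the Dirichlet integral of $G*\varphi_\tau$ (convolved in $x$) over $2B\times(0,1)$ is at most $\bar\mu(2B)$. Subtract the mean and multiply by a cutoff. The Poincar\'e and trace inequalities then give $g'$ with $\dv g'=\beta$ on $B$ and $\int|\xi||\hat g'|^2\le C\bar\mu(2B)$. By Plancherel's theorem,
\[
\int_{|v|<2}\int_{\R^n}\Big|\int_0^1\dv g'(x+tv)\dd t\Big|^2\dd x\dd v
\le C\int|\xi|^2|\hat g'|^2\int_{|v|<2}\min\{1,|v\cdot\xi|^{-2}\}\dd v\dd\xi ,
\]
and the inner integral on the right is at most $C/|\xi|$.
\end{proof}

\subsection{Gluing local potentials}
Call a finite family of balls $B_i$, with radii $r_i$, a \emph{regular cover} of a ball $\Omega$ if the balls $\frac12B_i$ cover $\Omega$, intersecting balls satisfy $r_j\le2r_i$, and no point lies in more than $C$ of the balls $10B_i$. Write $i\sim j$ if $B_i\cap B_j\cap\Omega\neq\emptyset$. In that case $B_j\subset5B_i$, and we put
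\[
\gamma_{ij}:=\fint_{B_i}\fint_{B_j}\beta[x,y-x]\dd y\dd x .
\]
Each $i$ has at most $C$ neighbours. There is a smooth partition of unity $\{\chi_i\}$ on $\Omega$, subordinate to $\{B_i\}$, with $|\nabla\chi_i|\le C/r_i$.

\begin{lemma}\label{lem:glue}
For a regular cover of $\Omega$ and any real numbers $c_i$,
\[
\F(\Omega)\le C\sum_i\F(5B_i)+C\sum_{i\sim j}r_i^d\,|c_j-c_i+\gamma_{ij}| .
\]
\end{lemma}

\begin{proof}
Take $\psi_i\in C^\infty(5B_i)$ with mean $c_i$ on $B_i$, and set $Y_i=\beta+\nabla\psi_i$ and $F_i=\int_{5B_i}|Y_i|$. If $i\sim j$, then
\[
\fint_{B_j}\psi_i-c_i+\gamma_{ij}=\fint_{B_i}\fint_{B_j}Y_i[x,y-x]\dd y\dd x,
\]
which has modulus at most $Cr_i^{-d}F_i$ by \eqref{eq:seg}. Since $\nabla(\psi_i-\psi_j)=Y_i-Y_j$ on $B_j$, the Poincar\'e inequality gives
\[
r_i^{-1}\int_{B_j}|\psi_i-\psi_j|\le C(F_i+F_j)+Cr_i^d\,|c_j-c_i+\gamma_{ij}| .
\]
Let $\psi=\sum_i\chi_i\psi_i$. On $B_j\cap\Omega$ we have $\beta+\nabla\psi=\sum_i\chi_iY_i+\sum_i(\psi_i-\psi_j)\nabla\chi_i$. Integrate, sum over $j$, and optimise each $\psi_i$.
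\end{proof}

\subsection{A covering estimate}
The next lemma is where integrality is used. As in \cite{BBM,BBN}, we follow the averages of a circle--valued map for as long as they stay near the circle.

\begin{lemma}\label{lem:cover}
Suppose that $\F(B_\rho(x))\le\rho^d$ for all $x\in\R^n$ and $\rho\le r$. Let $q$ be a positive integer and $\lambda:=\|qD\|+q^2\bar\mu$. Then every ball $\Omega$ of radius $r$ satisfies $\F(\Omega)\le C\lambda(2\Omega)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant depending on $n$, fixed below. If $\lambda(2\Omega)\ge\delta(r/660)^d$, the claim follows from the hypothesis, so assume otherwise.
\medskip

\noindent\emph{The cover.}
Call $(y,\rho)\in\Omega\times(0,r/10]$ \emph{heavy} if $\lambda(B_{10\rho}(y))>\delta\rho^d$. Every heavy pair has $\rho<r/660$. For $0<\ell_0<r/330$, define
\[
\ell(x):=\max\Big\{\ell_0,\ \sup_{(y,\rho)\text{ heavy}}\big(2\rho-\tfrac1{100}|x-y|\big)\Big\}\le\frac r{330}.
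\]
Choose a maximal set of points $x_i\in\Omega$ for which the balls $B_{\ell(x_i)/5}(x_i)$ are disjoint, and put $r_i=\ell(x_i)$ and $B_i=B_{r_i}(x_i)$. As $\ell$ is $\frac1{100}$--Lipschitz, this is a regular cover of $\Omega$. No pair $(x_i,r_i)$ is heavy, for otherwise $\ell(x_i)\ge2r_i$. Hence
\[
\epsilon_i:=r_i^{-d}\lambda(10B_i)\le\delta .
\]

\noindent\emph{The local terms.}
If $r_i>\ell_0$, some heavy pair satisfies $2\rho-\frac1{100}|x_i-y|\ge r_i/2$, and so $5B_i\subset B_{220\rho}(y)$. From these finitely many balls $B_{220\rho}(y)$, Vitali's lemma selects a disjoint subfamily such that each of the original balls lies in the triple of a selected one. For such a triple $B^*=B_{660\rho}(y)$, restrict a single potential on $B^*$ to the balls $5B_i$. Bounded overlap gives
\[
\sum_{5B_i\subset B^*}\F(5B_i)\le C\,\F(B^*)\le C\rho^d\le C\delta^{-1}\lambda(B_{10\rho}(y)).
\]
If $r_i=\ell_0$, an affine potential gives $\F(5B_i)\le C\ell_0^{n+1}\sup_{2\Omega}|\nabla\beta|$, and there are at most $C(r/\ell_0)^n$ such balls. Therefore
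\begin{equation}\label{eq:local}
\sum_i\F(5B_i)\le C\delta^{-1}\lambda(2\Omega)+C\ell_0r^n\sup_{2\Omega}|\nabla\beta| .
\end{equation}

\noindent\emph{The constants.}
Write $D-\beta=\nabla\Theta$, and let $u_i$ be the mean of $e^{2\pi\ii q\Theta}$ over $B_i$. For $i\sim j$, \eqref{eq:ftc} gives
\[
u_j\overline{u_i}=\fint_{B_i}\fint_{B_j}e^{2\pi\ii qD[x,y-x]}\,e^{-2\pi\ii q\beta[x,y-x]}\dd y\dd x .
\]
By \eqref{eq:seg}, replacing the first exponential by $1$ causes an error of at most $C\epsilon_i$. Expand the second about $e^{-2\pi\ii q\gamma_{ij}}$. The linear term has mean zero, and Lemma~\ref{lem:xray} on $5B_i$ bounds the remainder. Thus
\[
\big|u_j\overline{u_i}-e^{-2\pi\ii q\gamma_{ij}}\big|\le C\epsilon_i,\qquad|q\gamma_{ij}|\le C\sqrt{\epsilon_i}.
\]
For $\delta$ small enough, the principal arguments $2\pi a_{ij}$ of $u_j\overline{u_i}$ therefore satisfy
\[
|a_{ij}|<\tfrac13,\qquad|a_{ij}+q\gamma_{ij}|\le C\epsilon_i .
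\]
On a triple intersection, $a_{ij}+a_{jk}+a_{ki}$ is an integer of modulus less than $1$, so it vanishes. Thus $(a_{ij})$ is a real \v Cech cocycle for the cover of the convex set $\Omega$ by the convex sets $B_i\cap\Omega$. It is therefore a coboundary: $a_{ij}=q(c_j-c_i)$ for some $c_i\in\R$. Then
\[
\sum_{i\sim j}r_i^d|c_j-c_i+\gamma_{ij}|\le C\sum_i\lambda(10B_i)\le C\lambda(2\Omega).
\]
Insert this and \eqref{eq:local} in Lemma~\ref{lem:glue}, and let $\ell_0\to0$.
\end{proof}

\section{Almost minimal pairs}\label{sec:min}
Let $(D,G)$ now be almost minimal. Under a dilation by $\rho$ which keeps the values of $\theta$ and $G$, all terms in \eqref{eq:min} are multiplied by $\rho^d$, as is $\F$. Translations and dilations thus preserve almost minimality and change only $\tau$. Our estimates are uniform in $\tau$, so we may work at unit scale.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:field}
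We have $|\nabla G(x,t)|\le C\kappa K/(t+\tau)$. In particular, $|\beta|\le C\kappa K/\tau$.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and compactly supported in the closed half--space, with trace $\Psi_0$. Test \eqref{eq:min} with $(D+s\beta_\Psi,G+s\Psi)$, use \eqref{eq:h}, and let $s\to0$ from both sides. This gives
\[
\Big|\int\nabla G:\nabla\Psi\Big|\le C\kappa K\,\|\nabla\Psi_0*\varphi_\tau\|_{L^1}.
\]
So $G$ is the harmonic extension of $g$, and the left--hand side equals $|\langle(-\Delta)^{1/2}g,\Psi_0\rangle|$. To obtain the components of $\nabla G(x,t)$, let one entry of $\Psi_0$ be a translate of the Poisson kernel $P_t$ or of one of its Riesz transforms. These functions are $O(|y|^{-n})$ with gradients $O(|y|^{-n-1})$, so truncation justifies their use.

By scaling, $\|\nabla\Psi_0\|_{L^1}\le C/t$. Since $\|P_t\|_{L^1}=1$ and the Riesz transforms of $\nabla\varphi_1$ are integrable, we also have $\|\nabla\Psi_0*\varphi_\tau\|_{L^1}\le C/\tau$.
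\end{proof}

\subsection{Comparison with a random grid}
We now express the parameters through one small number $\sigma$:
\[
K=\sigma^{-1},\qquad w=\sigma^2,\qquad h=\sigma^4 .
\]
In what follows, $\sigma$ is small depending on $n$, and $\kappa$ is small depending on $\sigma$ and $n$. We write $o(1)$ for quantities bounded by $C(n,\sigma)\sqrt\kappa$. Define the maximal density ratios
\[
m(r):=\sup_xr^{-d}\big(\h_D+\kappa^{-1}\mu\big)(B_r(x)),\qquad z(r):=\sup_xr^{-d}\,\F(B_r(x)).
\]
Both are finite. Moreover $\bar\mu(B_1(x))\le\kappa m(1)$ for all $x$. Lemma~\ref{lem:glue} with $c_i=0$ and Lemma~\ref{lem:xray} therefore give, for any ball $B$ of radius at most $6\sqrt n$,
\begin{equation}\label{eq:double}
\F(B)\le C\big(z(1)+\sqrt{\kappa m(1)}\big).
\end{equation}

The cost met along a segment is
\[
c(x,v):=\sum_{y\in\Sigma\cap[x,x+v]}H(\theta(y))+K\int_0^1|f(x+tv)\cdot v|\dd t .
\]
By subadditivity, $H(D[x,v])\le\min\{1,c(x,v)\}$. Let $\pi_i$ be the law of $he_i+\xi'-\xi$, where $\xi,\xi'$ are independent and uniform in $B_{\sigma h}(0)$, and write
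\[
\langle F\rangle_A:=\frac1h\sum_{i=1}^n\int\!\!\int_AF(x,v)\dd x\dd\pi_i(v).
\]
On the support of $\pi_i$ we have $|v-he_i|\le2\sigma h$. So if $A^+$ denotes the $(w/4)$--neighbourhood of $A$, the area formula \eqref{eq:area} gives
\begin{equation}\label{eq:crofton}
\langle c\rangle_A\le(1+C\sigma)\,\h_D(A^+).
\end{equation}
It matters that this constant is close to $1$, and this is the reason for the norm $|\cdot|_1$ in $\h_D$. Each $\pi_i$ also has a bounded density, so Lemma~\ref{lem:xray} gives
\begin{equation}\label{eq:small}
\big\langle|\beta[\cdot,\cdot]|\big\rangle_{Q_5}\le o(1)\sqrt{m(1)} .
\end{equation}

The following lemma bounds the energy density, and shows that few segments meet a cost much larger than $1$. Its proof averages over grids, in the manner of the deformation theorem \cite{FF} and of finite--difference approximations of free discontinuity problems \cite{Gob}.

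\begin{lemma}\label{lem:comp}
We have
\[
m(1)\le C(1+z(1))\qquad\text{and}\qquad\big\langle(c-1)_+\big\rangle_{Q_3}\le C\sigma(1+z(1)).
\]
\end{lemma}

\begin{proof}
Put $M=1+m(1)+z(1)$.
\medskip

\noindent\emph{A representative of bounded mass.}
Rounding $\theta$ to a nearest integer gives $D=U-P$ with $U\in\mathscr I$ and $|P|=\|D\|$. By \eqref{eq:double}, there is a field $Y=\beta+\nabla\psi$ with $\int_{Q_6}|Y|\le CM$. On $Q_6$ we have $\curl U=\curl(Y+P)$. Lemma~\ref{lem:round} provides an integer--valued $N$ such that $\tilde D:=D-\nabla N$ satisfies
\[
|\tilde D|(Q_6)\le CM,\qquad\h_{\tilde D}=\h_D\ \text{ on }Q_6 .
\]
Write $\tilde D-\beta=\nabla\Theta$ on $Q_6$. By averaging, choose $a\in[3,4]$ such that the layer $L=Q_{a+2w}\setminus Q_{a-w}$ satisfies
\begin{equation}\label{eq:layer}
\big(|\tilde D|+\h_D+\kappa^{-1}\mu\big)(L)\le CwM .
\end{equation}
Let $\chi\in C_c^\infty(Q_{a+w};[0,1])$ equal $1$ on $Q_a$, with $|\nabla\chi|\le C/w$.
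\medskip

\noindent\emph{Cutting off the field.}
We claim that there is $G'\in X$ such that $R:=\beta_{G'}-(1-\chi)\beta$ satisfies
\begin{equation}\label{eq:Gprime}
\|R\|_{L^1}\le o(1)M,\qquad
\mu_{G'}(\R^n)-\mu(\R^n)\le-\mu(Q_a)+C\mu(L)+C\kappa^2K^2/w .
\end{equation}
If $\tau>1$, then $G'=G$ will do, by Lemma~\ref{lem:field}.

If $\tau\le1$, set $G_w(x,t)=G(x,t+w)$ and $G'=(1-\chi)G+\chi G_w$. Then
\[
\int_0^\infty|\nabla G_w|^2\dd t\le\frac{C\kappa^2K^2}{w},\qquad\int_0^\infty|G_w-G|^2\dd t\le w^2\int_0^\infty|\partial_tG|^2\dd t,
\]
and the second bound in \eqref{eq:Gprime} follows. With $g_w=G(\cdot,w)$, we have
\[
R(x)=\chi(x)\dv(g_w*\varphi_\tau)(x)+\int\big(\chi(y)-\chi(x)\big)(g_w-g)(y)\nabla\varphi_\tau(x-y)\dd y .
\]
Hence $\|R\|_{L^1}\le C\kappa K/w+Cw^{-1}\|g_w-g\|_{L^1(Q_6)}$. As $\|g_w-g\|_{L^2(Q_6)}^2\le w\mu(Q_6)\le Cw\kappa M$, the first bound holds too.
\medskip

\noindent\emph{The grid.}
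Take $b$ uniform in $[0,h)^n$ and, for $k\in\Z^n$, take $\xi_k$ uniform in $B_{\sigma h}(0)$, all independent. Put $y_k=b+hk+\xi_k$. Define $\Theta^h$ on $Q_5$ by giving it the value $\Theta(y_k)$ on the cube of side $h$ centred at $b+hk$.

The jump of $\Theta^h$ across the face between cubes $k$ and $k+e_i$ is $\tilde D[y_k,v]-\beta[y_k,v]$, where $v=y_{k+e_i}-y_k$ has law $\pi_i$. Each face has area $h^d$. Averaging over $b$ turns the sum over $k$ into $h^{-n}\int\mathrm dx$. So for Borel $A\subset Q_{a+w}$, \eqref{eq:seg} and \eqref{eq:small} give
\begin{align}
\E\,|\nabla\Theta^h|(A)&\le C|\tilde D|(A^{++})+o(1)M,\label{eq:g1}\\
\E\,\h_{\nabla\Theta^h}(A)&\le\big\langle\min\{1,c\}\big\rangle_{A^+}+o(1)M.\label{eq:g2}
\end{align}
For fixed $x$, we have $\Theta^h(x)=\Theta(x+v)$, where $|v|\le Ch$ and the law of $v$ does not depend on $x$ and has density at most $h^{-n}$. By \eqref{eq:seg} and Lemma~\ref{lem:xray},
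\begin{equation}\label{eq:g3}
\E\,\|\Theta^h-\Theta\|_{L^1(Q_5)}\le ChM+o(1)M .
\end{equation}

\noindent\emph{The first competitor.}
Let
\begin{align*}
V&:=\nabla\big(\chi(\Theta^h-\Theta)\big)+\beta_{G'}-\beta\\
&\phantom{:}=\chi(\nabla\Theta^h-\tilde D)+(\Theta^h-\Theta)\nabla\chi+R .
\end{align*}
The first expression shows that $(D+V,G')$ is admissible, and the second that $\E\,\M(V)\le CM$.

By \eqref{eq:h}, \eqref{eq:Gprime} and \eqref{eq:g3}, the last two terms of $V$ increase the expected cost by at most $CK(h/w)M+o(1)M\le C\sigma M$. The first term replaces $\tilde D$ by $(1-\chi)\tilde D+\chi\nabla\Theta^h$. This measure equals $\nabla\Theta^h$ on $Q_a$. Its expected cost on $Q_{a+w}\setminus Q_a$ is at most $CKwM+o(1)M\le C\sigma M$, by \eqref{eq:layer} and \eqref{eq:g1}. Taking expectations in \eqref{eq:min} and using \eqref{eq:Gprime}, we obtain
\begin{equation}\label{eq:first}
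\big(\h_D+\kappa^{-1}\mu\big)(Q_a)\le\E\,\h_{\nabla\Theta^h}(Q_a)+C\sigma M .
\end{equation}

\noindent\emph{The second competitor.}
Now subtract from $V$ the gradient of $\mathbf 1_{Q_a}(\Theta^h-\lfloor\Theta^h\rfloor)$, whose mass is at most $C/h$. This replaces $\nabla\Theta^h$ in $Q_a$ by $\nabla\lfloor\Theta^h\rfloor$, which costs nothing. As $H\le1$, it adds a cost of at most $C$ on $\partial Q_a$. The same comparison therefore gives
\[
\big(\h_D+\kappa^{-1}\mu\big)(Q_a)\le C+C\sigma M .
\]
This holds for every choice of origin, so $m(1)\le C+C\sigma(1+m(1)+z(1))$. For small $\sigma$, the first assertion follows.
\medskip

\noindent\emph{Conclusion.}
By \eqref{eq:crofton}, \eqref{eq:layer}, \eqref{eq:first} and \eqref{eq:g2},
\[
\langle c\rangle_{Q_a^+}\le\h_D(Q_a)+C\sigma M\le\big\langle\min\{1,c\}\big\rangle_{Q_a^+}+C\sigma M .
\]
Since $M\le C(1+z(1))$, this is the second assertion.
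\end{proof}

\section{Induction over scales}\label{sec:end}

\subsection{Improvement of the density bound}

\begin{lemma}\label{lem:improve}
If $(D,G)$ is almost minimal and $z(\rho)\le1$ for all $\rho\le1$, then $z(1)\le C\sigma^{1/(n+1)}$.
\end{lemma}

\begin{proof}
By translation it suffices to bound $\F(B_1(0))$. Lemma~\ref{lem:comp} gives $m(1)\le C$. In particular, the set $\Sigma':=\{y\in\Sigma:H(\theta(y))=1\}$ satisfies $\Haus^d(\Sigma'\cap Q_2)\le C$.
\medskip

\noindent\emph{Recovering the multiplicity from averages.}
Write $D-\beta=\nabla\Theta$ and $u=e^{2\pi\ii\Theta}$, and let $\tilde u(x)$ be the mean of $u$ over $B_{\sigma h}(x)$. Then $\tilde u$ is $C/(\sigma h)$--Lipschitz. By \eqref{eq:ftc}, \eqref{eq:seg} and Lemma~\ref{lem:xray},
\begin{equation}\label{eq:ut}
\int_{Q_4}|u-\tilde u|\le C\sigma h\,\|D\|(Q_5)+o(1)\le C\sigma h .
\end{equation}
Set $\zeta(x,v)=\tilde u(x+v)\overline{\tilde u(x)}$. For $y\in\Sigma'$ and $|\zeta|\le1$, let
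\[
p(y,\zeta):=\min_\pm\big|e^{\pm2\pi\ii\theta(y)}-\zeta\big|\le2 .
\]
We claim that, for almost every $(x,v)$,
\[
\sum_{y\in\Sigma'\cap[x,x+v]}p\big(y,\zeta(x,v)\big)\le C\big(c(x,v)-1\big)_++C\big|\beta[x,v]\big|+|u-\tilde u|(x)+|u-\tilde u|(x+v).
\]
Indeed, the sum has at most $c=c(x,v)$ terms. If it has two or more, it is at most $2c\le4(c-1)$. If it has the single term $y$, then $D[x,v]$ is within $(c-1)/K$ of $\pm\theta(y)$ modulo $\Z$, and the claim follows from \eqref{eq:ftc}.

Apply $\langle\cdot\rangle_{Q_3}$ to this inequality. The right--hand side gives at most $C\sigma$, by Lemma~\ref{lem:comp}, \eqref{eq:small} and \eqref{eq:ut}. On the left we use \eqref{eq:area} and $|\nu\cdot v|\ge h(|\nu_i|-2\sigma)$. The result is
\begin{equation}\label{eq:p}
\sum_{i=1}^n\int\!\!\int_0^1\!\!\int_{\Sigma'\cap Q_2}p\big(y,\zeta(y-tv,v)\big)|\nu_i(y)|\dd\Haus^d(y)\dd t\dd\pi_i(v)\le C\sigma .
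\end{equation}

\noindent\emph{Finitely many values.}
Take a regular cover of $B_1(0)$ by balls $B_j$ of radius $\sigma^2h$ with centres $x_j\in B_1(0)$. For $y\in10B_j$,
\[
|\zeta(y-tv,v)-\zeta(x_j-tv,v)|\le C\sigma .
\]
Make this replacement in \eqref{eq:p} on each $10B_j$. Then, for each $(i,j)$, choose $(t,v)$ for which the integral over $\Sigma'\cap10B_j$ is at most its average. Let $e^{2\pi\ii\alpha_{ij}}$ be a point of the unit circle nearest to the corresponding $\zeta(x_j-tv,v)$; passing to it at most doubles $p$. By bounded overlap,
\begin{equation}\label{eq:alpha}
\sum_{i,j}\int_{\Sigma'\cap10B_j}\min_\pm\|\theta\pm\alpha_{ij}\|\,|\nu_i|\dd\Haus^d\le C\sigma .
\end{equation}

\noindent\emph{Diophantine approximation.}
Let $J=\lceil\sigma^{-1/(n+1)}\rceil$. By Dirichlet's theorem, for each $j$ there is an integer $1\le q_j\le J^n$ with $\|q_j\alpha_{ij}\|\le1/J$ for $i=1,\dots,n$. Since $\sum_i|\nu_i|\ge1$, on $\Sigma'$ we have
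\[
\|q_j\theta\|\le\sum_i|\nu_i|\Big(J^{-1}+J^n\min_\pm\|\theta\pm\alpha_{ij}\|\Big).
\]
Outside $\Sigma'$ we have $\|q_jD\|\le J^nK^{-1}\h_D$. By \eqref{eq:alpha}, the measures $\lambda_j=\|q_jD\|+q_j^2\bar\mu$ therefore satisfy
\[
\sum_j\lambda_j(10B_j)\le C\big(J^{-1}+J^n\sigma+J^{2n}\kappa\big)\le C\sigma^{1/(n+1)} .
\]
Lemma~\ref{lem:cover} gives $\F(5B_j)\le C\lambda_j(10B_j)$. Finally, apply Lemma~\ref{lem:glue} with all constants equal to zero. Its second sum is $o(1)$ by Lemma~\ref{lem:xray}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
By Lemma~\ref{lem:field}, $z(\rho)\le C\kappa K\le1$ for $\rho\le\tau$. Suppose that $z\le1$ on $(0,r]$, and rescale so that $r=1$. For $\rho\in[1,2]$, \eqref{eq:double} and Lemmas~\ref{lem:comp} and~\ref{lem:improve} give
\[
z(\rho)\le C\big(\sigma^{1/(n+1)}+\sqrt\kappa\big).
\]
We now fix $\sigma$, and then $\kappa$, so small that all the preceding requirements are met and this bound is at most $1$. Both choices depend only on $n$. Thus $z\le1$ on $(0,2r]$, and the theorem follows by induction.
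\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $T=\curl U$ be a cycle with $\A(T)<\infty$. Take $K$ and $\kappa$ from Theorem~\ref{th:reg}, so that they may now be absorbed into $C$, and let $\tau>0$.
\medskip

\noindent\emph{An initial pair.}
Let $G_0$ be the harmonic extension of $g_0=\Delta^{-1}T$. By \eqref{eq:A}, $\mu_{G_0}(\R^n)\le C\A(T)$. Since $\dv g_0=U-\nabla\Delta^{-1}\dv U$, we have $\curl\beta_{G_0}=T*\varphi_\tau$. Define
\[
Y_0:=-\int_0^1\!\!\int\varphi_\tau(v)\,T(\cdot-tv)\,v\dd v\dd t .
\]
This is an $L^1$ function of norm at most $C\tau\M(T)$. The identity $(v\cdot\nabla)U=Tv+\nabla(v\cdot U)$ shows that $U*\varphi_\tau-U-Y_0$ is a gradient. So with $D_0=U+Y_0$, the pair $(D_0,G_0)$ is admissible, and
\[
\mathcal E_0:=\mathcal E(D_0,G_0)\le C\big(\A(T)+\tau\M(T)\big).
\]

\noindent\emph{An almost minimal pair.}
For $D\in\mathscr M$, let $\Phi(D)$ be the infimum of $\mathcal E(D,G)$ over admissible $G$, with $\inf\emptyset=\infty$. The constraint is closed under convergence of $D$ in mass and weak convergence of $G$, and $\h_D(\R^n)$ is continuous in $D$ by \eqref{eq:h}. Hence the infimum is attained when finite, and $\Phi$ is lower semicontinuous. Ekeland's principle \cite{Ek} gives an almost minimal pair $(D,G)$ with
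\[
\mathcal E(D,G)+\kappa\,\M(D-D_0)\le\mathcal E_0 .
\]

\noindent\emph{The filling.}
By Theorem~\ref{th:reg}, Lemma~\ref{lem:cover} applies at every radius. With $q=1$ it gives
\[
\F(B_r(0))\le C\big(\|D\|+\bar\mu\big)(\R^n)\le C\mathcal E_0\qquad\text{for all }r>0 .
\]
Take a weak--$*$ limit of nearly optimal fields $\beta+\nabla\psi$ as $r\to\infty$. This gives a measure $Y$ with $\curl Y=\curl D$ and $\M(Y)\le C\mathcal E_0$. Then $\curl(U-D+Y)=T$, and Lemma~\ref{lem:round} yields
\[
\Fill(T)\le\M(Y_0)+\M(D_0-D)+\M(Y)\le C\big(\A(T)+\tau\M(T)\big).
\]
Letting $\tau\to0$ completes the proof.\qed

\subsection{Proofs of the corollaries}
For Corollary~\ref{cor:match}, take $T=\sum_i(\delta_{x_i}-\delta_{y_i})$. By Kantorovich duality, the matching cost is the supremum of $\int\phi\dd T$ over $1$--Lipschitz $\phi$, so it is at most $\Fill(T)$. Formula \eqref{eq:A} and the identity $\int_{\R^2}(1-\cos(x\cdot\xi))|\xi|^{-3}\dd\xi=2\pi|x|$ show that the double sum equals $2\A(T)$. Now apply Theorem~\ref{th:main}.

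For Corollary~\ref{cor:closure}, choose a subsequence with $\sum_k\A(T_{j_{k+1}}-T_{j_k})<\infty$. By Theorem~\ref{th:main}, these differences have fillings with summable masses. As $\mathscr I$ is complete, $T=\curl U$ for some $U\in\mathscr I$, and $\Fill(T-T_{j_k})\to0$. Letting $k\to\infty$ in
\[
\Fill(T-T_j)\le\Fill(T-T_{j_k})+C\A(T_{j_k}-T_j)
\]
gives $\Fill(T-T_j)\le C\|T-T_j\|_{\dot H^{-3/2}}^2$.\qed

\appendix
\section{Segments, rounding and lines}\label{app}

\subsection{Integration along segments}\label{app:seg}
For $D$ as in \eqref{eq:D}, set
\[
D[x,v]:=\sum_{y\in\Sigma\cap[x,x+v]}\theta(y)\sgn(\nu(y)\cdot v)+\int_0^1f(x+tv)\cdot v\dd t .
\]
For a locally integrable field such as $\beta$, only the last term is present. The area formula states that, for Borel $F\ge0$,
\begin{equation}\label{eq:area}
\int_{\R^n}\sum_{y\in\Sigma\cap[x,x+v]}F(x,y)\dd x=\int_0^1\!\!\int_\Sigma F(y-tv,y)\,|\nu(y)\cdot v|\dd\Haus^d(y)\dd t .
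\end{equation}
Thus $D[\cdot,v]$ is defined almost everywhere, and it is the density of the measure $\int_0^1v\cdot D(\cdot+tv)\dd t$. If $A'$ contains $[x,x+v]$ for all $x\in A$, then
\begin{equation}\label{eq:seg}
\int_A|D[x,v]|\dd x\le|v|\,|D|(A'),\qquad\int_A\|D[x,v]\|\dd x\le|v|\,\|D\|(A').
\end{equation}
If $\curl D=\curl\beta$ on a convex open set, then $D-\beta=\nabla\Theta$ there for some $\Theta\in BV_{\rm loc}$. For each $v$ and almost every $x$ with $x$ and $x+v$ in that set,
\begin{equation}\label{eq:ftc}
\Theta(x+v)-\Theta(x)=D[x,v]-\beta[x,v],
\end{equation}
since the two sides agree as distributions in $x$.

\subsection{Real and integral fillings}
For hypersurfaces, real multiplicities give no advantage over integer ones \cite{Fed}. We use the following local form of this fact. The proof is an averaging argument like that in \cite{DI}; see \cite{AFP} for the properties of $BV$ functions.

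\begin{lemma}\label{lem:round}
Let $\Omega$ be convex and open, let $U\in\mathscr I$, and let $Y$ be a finite measure with $\curl Y=\curl U$ on $\Omega$. Then there is $N\in BV_{\rm loc}(\Omega;\Z)$ with $|U-\nabla N|(\Omega)\le|Y|(\Omega)$.
\end{lemma}

\begin{proof}
Write $U-Y=\nabla\Xi$, and let $N_\alpha=\lfloor\Xi+\alpha\rfloor$ with $\alpha$ uniform in $[0,1)$. Let $S$ be the union of the jump set of $\Xi$ and the rectifiable set carrying $U$. By the coarea formula,
\[
\E\,|\nabla N_\alpha|(\Omega\setminus S)\le|\nabla\Xi|(\Omega\setminus S)=|Y|(\Omega\setminus S).
\]
At almost every point of $S$, the jump $[N_\alpha]$ takes at most two adjacent integer values, and its mean is $[\Xi]$. The multiplicity $\theta$ of $U$ is an integer, so $\E\,|\theta-[N_\alpha]|=|\theta-[\Xi]|$. Hence $\E\,|U-\nabla N_\alpha|(S)=|Y|(S)$. Choose $\alpha$ for which the total is at most its mean.
\end{proof}

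\subsection{The Fourier formula}\label{app:fourier}
The function $y\mapsto\lk(T,y+\R e)$ is the density of the projection of the measure $e\cdot U$ onto $e^\perp$. Its Fourier transform is therefore the restriction of $e\cdot\hat U$ to $e^\perp$. By Plancherel's theorem and a change in the order of integration,
\[
(2\pi)^d\int_{\mathbb S^d}\int_{e^\perp}\lk^2\dd y\dd e
=\int_{\R^n}\frac1{|\xi|}\int_{\mathbb S^d\cap\xi^\perp}|e\cdot\hat U(\xi)|^2\dd e\dd\xi
=\omega_d\int_{\R^n}\frac{|\xi\wedge\hat U|^2}{|\xi|^3}\dd\xi ,
\]
which proves \eqref{eq:A}.

\end{document}
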